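\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Short Proof of Sharp Geometric Rigidity\\ on Heisenberg Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Isangulova and Vodopyanov proved that a $(1+\eps)$-quasi-isometry of a John
domain in $\Hn$, $n>1$, differs from an isometry by $O(\sqrt\eps+\eps)$
uniformly, and that the horizontal differentials differ by $O(\eps)$ in the
exponential class. We give a short direct proof, which needs no Korn-type
inequality, no compactness argument, and no theory of mappings with bounded
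distortion. It covers $n=1$ as well and improves the dependence on the domain.
\end{abstract}

\section{Introduction}

An elastic body that is only slightly strained at each point should stay close
to a rigid position. F.~John \cite{john} turned this expectation into a theorem:
a locally $(1+\eps)$-bi-Lipschitz mapping of a suitable Euclidean domain is
within $O(\eps)$ of a motion, and on a cube the same holds for the differentials
in $L_p$, $p<\infty$. Yu.~G.~Reshetnyak \cite{resh} obtained both estimates on all
John domains. Friesecke, James, and M\"uller \cite{FJM} later showed that an
integral bound on the strain suffices for the integral estimate.

On the Heisenberg group the question was studied by N.~Arcozzi and
D.~Morbidelli \cite{AM}, who found estimates with small powers of $\eps$ in
$\mathbb H^1$. The sharp orders are due to D.~V.~Isangulova and
S.~K.~Vodopyanov \cite{IV} for $n>1$, and to Isangulova \cite{isan-H1} for $n=1$.
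We give a new proof of the main theorem of \cite{IV}, in the following form.

\begin{theorem}\label{th:main}
Let $U\subset\Hn$, $n\geqslant1$, be a John domain with inner radius $\alpha$
and outer radius $\beta$. If $\eps>0$ and $f\in I(1+\eps,U)$, then some isometry
$\theta$ satisfies
\begin{equation}\label{eq:exp}
\int_U\exp\Bigl(\Bigl(\frac\alpha\beta\Bigr)^{2n+2}
\frac{N_1|D_hf(x)-D_h\theta(x)|}{\eps}\Bigr)\,dx\leqslant 3|U|
\end{equation}
and
\begin{equation}\label{eq:sup}
\sup_{x\in U}d(f(x),\theta(x))
\leqslant N_2\Bigl(\frac{\beta^2}{\alpha}\,\eps+\sqrt{\frac{\beta^3}{\alpha}\,\eps}\,\Bigr)
\leqslant N_2\frac{\beta^2}{\alpha}(\sqrt\eps+\eps),
\end{equation}
with positive constants $N_1$ and $N_2$ determined by $n$.
\end{theorem}

The class $I(1+\eps,U)$ is that of \cite{IV} (see Definition~\ref{def:qi}); its
members are not assumed to be locally injective. We write $D_h$ for the
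horizontal differential and $d$ for the Carnot--Carath\'eodory metric.

Theorem~\ref{th:main} contains Theorem~1 of \cite{IV}, where \eqref{eq:exp} is
proved with $(\alpha/\beta)^{2n+3}$ and $16|U|$. The arXiv statement of that
theorem prints the factor as $(\beta/\alpha)^{2n+3}$. This is a misprint: the
proof there gives the reciprocal, and the printed inequality fails for the
dilation $f=\delta_{1+\eps}$ when $\beta/\alpha$ is large, since then
$|D_hf-D_h\theta|\geqslant\eps$ for every $\theta$. As noted in \cite{IV}, this
dilation also shows that the orders in $\eps$ are sharp.

The proof in \cite{IV} follows Reshetnyak's scheme. Compactness and Liouville
theorems for mappings with bounded distortion give qualitative closeness to an
isometry. The strain is then linearized, the kernel of the linearization is
computed, and a Korn-type coercive estimate is applied (see \cite{isan-korn} for
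later estimates of this kind). A higher integrability theorem absorbs the
quadratic error. Finally, the John--Nirenberg inequality is combined with
estimates for negative powers of the distance to the boundary.

We use positivity instead of linearization. Let $z$ be the projection of $\Hn$
onto $\R^{2n}$, put $F=z\circ f$, and consider the loss of squared distance
$$
E_x(y)=|z(y)-z(x)|^2-|F(y)-F(x)|^2 .
$$
The Piola identity shows that, up to errors $O(\eps)$, this function of $y$ is
nonnegative and harmonic. It vanishes at $y=x$, so the mean value property makes
it $O(\eps)$ in $L_1$. One integration by parts then shows that $F$ is within
$O(\eps)$ of an affine function of $z$. A single covering argument takes us from
balls to \eqref{eq:exp}. Apart from basic facts about the metric $d$ and Sobolev
mappings, and the Vitali and Lebesgue theorems, we quote only Pansu's
differentiability theorem and Folland's fundamental solution.

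Several ingredients are borrowed. Deriving almost harmonicity from the Piola
identity is the starting point of \cite{FJM} and goes back to Reshetnyak. The
Heisenberg version of the identity is due to Dairbekov \cite{dair} (see also
Vodopyanov \cite{vod}); we prove it by the mollification of Kleiner, M\"uller,
and Xie \cite{KMX}, which is elementary in this case. Recovering an affine mapping
from squared distances is classical; see \cite{john} and
\cite[Theorem~1.1]{conti}. Exponential integrability of $BMO$ functions on
domains is known from \cite{JN,SS,buck}, and our derivation is a variant of the
usual stopping-time and hole-filling arguments. The formula for the vertical
coordinate in the Appendix comes from \cite{IV}.

Section~2 fixes the notation. Section~3 derives two linear equations for $F$ and
the estimates we need for them. Section~4 treats balls, and Section~5 proves
Theorem~\ref{th:main}. The Appendix recovers the last coordinate of $f$ from $F$.

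\section{Quasi-isometries}

Throughout, $C$ and the constants in $O(\cdot)$ depend only on $n$. Matrices carry
the operator norm, and $u_B$ is the mean value of $u$ over $B$.

\medskip
\noindent\textsc{The Heisenberg Group.}
We write the points of $\Hn=\R^{2n}\times\R$ as $x=(z,t)$, with $z=z(x)$, and put
$$
(z,t)(z',t')=(z+z',\,t+t'+2\langle Jz,z'\rangle),\qquad
J=\begin{pmatrix}0&I\\-I&0\end{pmatrix},\qquad
\delta_r(z,t)=(rz,r^2t).
$$
The left-invariant fields $X_i=\partial_{z_i}+2(Jz)_i\partial_t$ and
$T=\partial_t$ are dual to the forms $dz_i$ and
$\vartheta=dt-2\langle Jz,dz\rangle$. Put $\nabla=(X_1,\dots,X_{2n})$,
$\dv g=\sum X_ig_i$, and $\Delta=\dv\nabla$. The divergence of a matrix is taken
row by row, and all equations are understood in distributions. Since
$[X_i,X_j]=-4J_{ij}T$, we have
\begin{equation}\label{eq:T}
\dv(J\nabla u)=-4n\,Tu .
\end{equation}

An absolutely continuous curve is \emph{horizontal} if
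$\dot t=2\langle Jz,\dot z\rangle$ almost everywhere. Its length is the Euclidean
length of its projection, and $d(x,y)$ is the least length of a horizontal curve
from $x$ to $y$. This metric is left-invariant and homogeneous under dilations.
Moreover, $d(0,(z,t))$ is comparable to $|z|+|t|^{1/2}$ and is at least $|z|$,
with equality if $t=0$. Balls and Lipschitz conditions refer to $d$. Lipschitz
curves are horizontal, and $|B(a,r)|=r^\nu|B(0,1)|$ with $\nu=2n+2$.

Let $U(n)$ be the group of orthogonal matrices commuting with $J$. Left
translations, the rotations $(z,t)\mapsto(Oz,t)$ with $O\in U(n)$, and the
reflection $\iota(z,t)=(\bar z,-t)$ are isometries; here
$\bar z=(z_1,\dots,z_n,-z_{n+1},\dots,-z_{2n})$.

\medskip
\noindent\textsc{The Class $I(L,U)$.}
As in \cite{IV}, a mapping $f=(F,h)\colon U\to\Hn$ is of class
$W^1_{1,\mathrm{loc}}$ if the functions $d(p,f(\cdot))$, $p\in\Hn$, have weak
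horizontal gradients with a common locally integrable majorant. A suitable
representative of $f$ maps almost every integral line of each $X_i$ to a
horizontal curve. The \emph{horizontal differential} $D_hf$ is the matrix with
rows $\nabla F_1,\dots,\nabla F_{2n}$. Almost everywhere it extends to a graded
homomorphism of the Lie algebra, whose determinant is the \emph{Jacobian} of $f$.

\begin{definition}\label{def:qi}
A mapping $f\in W^1_{1,\mathrm{loc}}(U,\Hn)$ is in $I(L,U)$, $L\geqslant1$, if its
Jacobian has constant sign and, almost everywhere, all singular values of $D_hf$
lie in $[L^{-1},L]$.
\end{definition}

\begin{lemma}\label{lem:lip}
Every $f\in I(L,U)$ has a locally Lipschitz representative, and this increases
the lengths of horizontal curves by a factor of at most $L$.
\end{lemma}

\begin{proof}
Mollification on the left, $u\mapsto\int\phi(y)u(y^{-1}x)\,dy$, commutes with
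$\nabla$. Hence a function with weak gradient $|\nabla u|\leqslant M$ has a
representative that changes by at most $Ml$ along every horizontal curve of
length $l$. The functions $u=d(p,f(\cdot))$ satisfy
$|X_iu|\leqslant|X_iF|\leqslant L$. Letting $p$ run over a countable dense set, we
see that $f$ is locally Lipschitz, so it preserves horizontal curves. The bound on
lengths follows on taking $u=\langle\xi,F\rangle$ with $|\xi|=1$.
\end{proof}

We always use this representative and abbreviate $A=D_hf$. Pansu's theorem
\cite{pansu} states: \emph{if $f$ is locally Lipschitz then, for almost every $x$,
the mappings
$$
f_{x,r}(y)=\delta_{1/r}\bigl(f(x)^{-1}f(x\,\delta_ry)\bigr)
$$
converge locally uniformly as $r\to0$ to a group homomorphism
$(z,t)\mapsto(A(x)z,\lambda(x)t)$.} The homomorphism property reads
$A^tJA=\lambda J$. Thus $\det A=\lambda^n$, the Jacobian is $\lambda^{n+1}$, and
for $f\in I(L,U)$
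\begin{equation}\label{eq:alg}
AJ=\lambda JA^{-t},\qquad L^{-2}\leqslant|\lambda|\leqslant L^2 .
\end{equation}
Let $A=OP$ be the polar decomposition. If $\lambda>0$ then
$A=(JOJ^{-1})(\lambda JP^{-1}J^{-1})$ is also a polar decomposition, so
$O\in U(n)$. Therefore
\begin{equation}\label{eq:polar}
\dist(A,U(n))\leqslant L-1\quad\text{wherever }\lambda>0 .
\end{equation}
Passing from $f$ to $\iota\circ f$ changes the sign of $\lambda$. For odd $n$ the
Jacobian is automatically positive. So we may always assume that
$\lambda^{n+1}>0$.

\section{The Piola Identity}

\subsection{Two linear equations}

\begin{lemma}\label{lem:piola}
If $f\in I(L,U)$ then $\dv(\lambda^{n+1}A^{-t})=0$. Consequently,
\begin{equation}\label{eq:two}
\Delta F=\dv\bigl(A-\lambda^{n+1}A^{-t}\bigr),\qquad
4n\,TF=\dv\bigl((1-\lambda^n)AJ\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Fix an even function $\phi\in C_0^\infty(B(0,1))$ with integral $1$, and mollify
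$f$ coordinatewise:
$$
f^r(x)=(F^r(x),h^r(x))=\int f(x\,\delta_rw)\,\phi(w)\,dw .
$$
Left translations and dilations are affine mappings of $\R^{2n+1}$. Hence
$$
\delta_{1/r}\bigl(f(x)^{-1}f^r(x\,\delta_ry)\bigr)
=\int f_{x,r}(yw)\,\phi(w)\,dw=\int f_{x,r}(w)\,\phi(y^{-1}w)\,dw .
$$
In the frame $X_1,\dots,X_{2n},T$, the differential of the left-hand side at $y=0$
is
$$
M_r(x)=\begin{pmatrix}
(X_iF^r_j)_{j,i}& r\,TF^r\\[2pt]
r^{-1}\bigl(\vartheta(X_if^r)\bigr)_i&\vartheta(Tf^r)
\end{pmatrix}(x).
$$
The right-hand side shows that $M_r(x)$ depends continuously on the restriction
of $f_{x,r}$ to $B(0,1)$, in the uniform norm, and is bounded by
Lemma~\ref{lem:lip}. Since $\phi$ is even, the mollification fixes linear
mappings. Pansu's theorem therefore gives $M_r\to\operatorname{diag}(A,\lambda)$
boundedly almost everywhere on compact subsets of $U$.

Fix $j$ and $\varphi\in C_0^\infty(U)$. The form
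$\omega=\bigl(\bigwedge_{i\ne j}dz_i\bigr)\wedge\vartheta$ is closed, because
$d\omega$ is a $(2n+1)$-form in the $2n$ variables $z_i$. So
$\int d\varphi\wedge(f^r)^*\omega=0$ for small $r$. Evaluate the integrand on the
frame; in the resulting determinant, multiply the last column by $r$ and divide
the last row by $r$. Up to sign, we get the determinant of $M_r$ with its $j$th row
replaced by $(\nabla\varphi,rT\varphi)$. Letting $r\to0$ yields
$$
\int\lambda\sum_i(\operatorname{cof}A)_{ji}\,X_i\varphi\,dx=0 .
$$
This is the first claim, as $\lambda\operatorname{cof}A=\lambda^{n+1}A^{-t}$.

The first equation in \eqref{eq:two} follows from $\Delta F=\dv A$. For the second,
$\dv(AJ)=4n\,TF$ by \eqref{eq:T}, while $\lambda^nAJ=J(\lambda^{n+1}A^{-t})$ is
divergence-free by \eqref{eq:alg}.
\end{proof}

\subsection{Almost harmonic functions}

\begin{definition}
A locally Lipschitz function $u$ on $B(0,10)$ is \emph{$\sigma$-harmonic} if
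$\Delta u=\dv g+g_0$ for some measurable $g$ and $g_0$ with
$|g|,|g_0|\leqslant\sigma$.
\end{definition}

The next lemma records the usual mean value and Caccioppoli inequalities, with
error terms.

\begin{lemma}\label{lem:harm}
There is a nonnegative $k\in C_0^\infty(B(0,1))$ with integral $1$ such that every
$\sigma$-harmonic $u$ has the following properties.

{\rm(a)} The function $\widetilde u(x)=\int u(y)k(x^{-1}y)\,dy$ satisfies
$|u-\widetilde u|\leqslant C\sigma$ on $B(0,9)$.

{\rm(b)} If $0<s\leqslant1$ then
$|\nabla u|_{B(0,s)}\leqslant C\bigl(\sigma+s^{-1}\sup_{B(0,2s)}|u|\bigr)$.
\end{lemma}

\begin{proof}
(a) By Folland \cite{folland}, \emph{the function $\Gamma=c_n(|z|^4+t^2)^{-n/2}$,
with a suitable $c_n>0$, is a fundamental solution of $-\Delta$.} Take $a$ so large
that $\{\Gamma\geqslant a\}\subset B(0,1)$. Let $\Phi$ be a smooth concave function
that is the identity on $[0,a]$ and constant on $[2a,\infty)$. Put
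$$
G=\Gamma-\Phi(\Gamma),\qquad k=-\Phi''(\Gamma)|\nabla\Gamma|^2\geqslant0 .
$$
Then $G$ has compact support in $B(0,1)$, both $G$ and $\nabla G$ are integrable,
and $-\Delta G$ is the Dirac mass at $0$ minus $k$. Hence $\int k=1$ and
$$
u(x)-\widetilde u(x)=\int\langle\nabla u(xy),\nabla G(y)\rangle\,dy
=\int\bigl(\langle g(xy),\nabla G(y)\rangle-g_0(xy)G(y)\bigr)\,dy=O(\sigma).
$$
The first equality is justified by mollifying $u$, and the second by
mollifying~$G$.

(b) Put $S=s^{-1}\sup_{B(0,2s)}|u|$. Let $0\leqslant\eta\leqslant1$ equal $1$ on
$B(0,s)$ and $0$ outside $B(0,2s)$, with $|\nabla\eta|\leqslant1/s$. Testing the
equation with $\eta^2u$ gives
$$
\int\eta^2|\nabla u|^2\leqslant
\int_{B(0,2s)}\bigl((2S+\sigma)\,\eta|\nabla u|+3\sigma S\bigr).
$$
Thus $\int_{B(0,s)}|\nabla u|^2\leqslant C(\sigma+S)^2|B(0,s)|$, and (b) follows.
\end{proof}

\section{Local Geometric Rigidity}

In this section $U$ is a domain, $0<\eps\leqslant1$, $f\in I(1+\eps,U)$, and
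$\lambda^{n+1}>0$. If $B(a,10r)\subset U$ then $f_{a,r}$ satisfies the same
hypotheses on $B(0,10)$, with horizontal differential $A(a\,\delta_ry)$. It is
therefore enough to prove local estimates in the \emph{normalized case}
$$
B(0,10)\subset U,\qquad f(0)=0 .
$$
Here $|F|\leqslant20$ on $B(0,10)$ by Lemma~\ref{lem:lip}. Since
$A^{-t}=A+O(\eps)$ and $\lambda^{n+1}=1+O(\eps)$, the first equation in
\eqref{eq:two} gives
\begin{equation}\label{eq:Fharm}
\Delta F_j=\dv g_j,\qquad|g_j|\leqslant C\eps .
\end{equation}
So the components of $F$ are $C\eps$-harmonic. They remain so, with the same
constant, after we subtract any affine function of $z$.

\subsection{Orientation}

For odd $n$ the sign of the Jacobian says nothing about the sign of $\lambda$,
and we need the following lemma.

\begin{lemma}\label{lem:sign}
There is $\eps_1=\eps_1(n)>0$ such that $\lambda$ has constant sign almost
everywhere on $U$ whenever $\eps\leqslant\eps_1$.
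\end{lemma}

\begin{proof}
Consider the normalized case and put $s=\sqrt\eps$. The ordinary derivatives of
$\widetilde F$ of order at most two are bounded by $C$ on $B(0,9)$. On $B(0,2s)$ we
have $|z|\leqslant2s$ and $|t|\leqslant Cs^2$. For small $\eps$, Taylor's formula
and Lemma~\ref{lem:harm}(a) give a matrix $M$ with
$|F-\widetilde F(0)-Mz|\leqslant C\eps$ on $B(0,2s)$. By
Lemma~\ref{lem:harm}(b),
$$
|A-M|_{B(0,s)}\leqslant C\sqrt\eps .
$$
Since $\lambda$ is an entry of $A^tJA$, we have
$|\lambda(x)-\lambda(y)|\leqslant4|A(x)-A(y)|$. So the mean of
$|\lambda(x)-\lambda(y)|$ over $B(0,s)\times B(0,s)$ is $O(\sqrt\eps)$. If
$\lambda$ were positive on exactly half of $B(0,s)$, this mean would be at least
$1/4$, because $|\lambda|\geqslant1/4$. Thus, for small $\eps$, the set
$\{\lambda>0\}$ never fills exactly half of a ball $B(a,sr)$ with
$B(a,10r)\subset U$.

Suppose that both $\{\lambda>0\}$ and $\{\lambda<0\}$ have positive measure. Join
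a density point of one to a density point of the other by a path in $U$, and
slide a sufficiently small ball along it. The proportion of $\{\lambda>0\}$ in the
ball changes continuously and passes through $1/2$, a contradiction.
\end{proof}

\subsection{Rigidity on balls}

\begin{proposition}\label{prop:local}
There are $\eps_0\in(0,\eps_1]$, $\kappa\in(0,1)$, and $C_0$, depending only on
$n$, with the following property. Let $\eps\leqslant\eps_0$, $\lambda>0$ almost
everywhere, $B(a,r)\subset U$, and $B=B(a,\kappa r)$. Then there are $O\in U(n)$
and $b\in\R^{2n}$ such that
$$
\sup_B|F-Oz-b|\leqslant C_0\eps r,\qquad
\frac1{|B|}\int_B|A-O|\,dx\leqslant C_0\eps .
$$
\end{proposition}

\begin{proof}
We work in the normalized case, with $a=0$ and $r=10$.

\smallskip
\noindent\textsc{(i)} \emph{$F$ almost does not increase projected distances.}
Now $\lambda=1+O(\eps)$, so the second equation in \eqref{eq:two} says that $TF$ is
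the divergence of a matrix of size $O(\eps)$. Since $T$ is central, testing this
equation with $k(x^{-1}\,\cdot)$ gives
$$
T\widetilde F(x)=-\int F(y)\,(Tk)(x^{-1}y)\,dy=O(\eps),\qquad x\in B(0,9).
$$
Let $x\in B(0,1)$ and $y\in B(0,2)$, and put $y'=x\cdot(z(y)-z(x),0)$. The
horizontal segment from $x$ to $y'$ has length $|z(y)-z(x)|<3$. Hence
$|F(y')-F(x)|\leqslant(1+\eps)|z(y)-z(x)|$. The points $y$ and $y'$ have the same
projection and $d(y,y')<6$, so they are joined by a vertical segment in $B(0,8)$.
The bound on $T\widetilde F$ and Lemma~\ref{lem:harm}(a) give
$|F(y)-F(y')|\leqslant C\eps$. Therefore
\begin{equation}\label{eq:lower}
E_x(y):=|z(y)-z(x)|^2-|F(y)-F(x)|^2\geqslant-C\eps .
\end{equation}

\noindent\textsc{(ii)} \emph{The loss $E_x$ is small.}
Fix $x\in B(0,1)$. By \eqref{eq:Fharm} and the product rule,
$$
\Delta E_x=4n-2\sum_j|\nabla F_j|^2+2\sum_j\langle g_j,\nabla F_j\rangle
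-2\dv\sum_j(F_j-F_j(x))\,g_j .
$$
Since $\sum_j|\nabla F_j|^2=2n+O(\eps)$, the function $E_x$ is $C\eps$-harmonic.
It vanishes at $x$, so Lemma~\ref{lem:harm}(a) gives
$\int E_x(y)k(x^{-1}y)\,dy\leqslant C\eps$. Together with \eqref{eq:lower} and
$k\geqslant0$, this yields
\begin{equation}\label{eq:L1}
\int|E_x(y)|\,k(x^{-1}y)\,dy\leqslant C\eps .
\end{equation}

\noindent\textsc{(iii)} \emph{$F$ is almost linear.}
Fix $p$ with $k(p)>0$, and then $s\in(0,1/2)$ so small that
$k(x^{-1}y)\geqslant k(p)/2$ for $x\in B(0,2s)$ and $y\in B(p,s)$. Fix
$\psi\in C_0^\infty(B(p,s))$ with integral $1$. These choices depend only on $n$.
For $x\in B(0,2s)$, estimate \eqref{eq:L1} gives
$$
\int\psi\,\nabla E_x\,dy=-\int E_x\nabla\psi\,dy=O(\eps).
$$
On the other hand, $\frac12\nabla E_x(y)=z(y)-z(x)-A(y)^t(F(y)-F(x))$. Thus
$$
MF(x)-z(x)+c=O(\eps),\qquad\text{where } M=\int\psi A^t\,dy,\quad
c=\int\psi\,(z-A^tF)\,dy .
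$$
Taking $x=0$ shows that $c=O(\eps)$. Taking $x=(se_j,0)$ then shows that the matrix
$N$ with columns $F(se_j,0)/s$ satisfies $MN=I+O(\eps)$, and $|N|\leqslant C$. For
small $\eps$ it follows that $M$ is invertible with $|M^{-1}|\leqslant C$. Hence
$$
|F-M^{-1}z|\leqslant C\eps\quad\text{on }B(0,2s).
$$

\noindent\textsc{(iv)}
Lemma~\ref{lem:harm}(b), applied to the components of $F-M^{-1}z$, gives
$|A-M^{-1}|_{B(0,s)}\leqslant C\eps$. By \eqref{eq:polar}, $M^{-1}$ is then within
$C\eps$ of some $O\in U(n)$. Replacing $M^{-1}$ by $O$, we obtain both estimates
with $\kappa=s/10$.
\end{proof}

\section{Global Geometric Rigidity}

\begin{definition}
A bounded open set $U$ is a \emph{John domain} with inner radius $\alpha$, outer
radius $\beta\geqslant\alpha$, and center $x_*$ if every $x\in U$ is joined to
$x_*$ by a curve in $U$ of some length $l\leqslant\beta$ whose point at arc length
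$s$ from $x$ is at distance at least $\alpha s/l$ from $\partial U$.
\end{definition}

Reparametrizing, we get for each $x\in U$ a $\beta$-Lipschitz curve
$\gamma\colon[0,1]\to U$ with
\begin{equation}\label{eq:john}
\gamma(0)=x,\qquad\gamma(1)=x_*,\qquad B(\gamma(s),\alpha s)\subset U .
\end{equation}
This is all we use. If the definition is read in the equivalent Heisenberg
metric, as in \cite{IV}, then \eqref{eq:john} holds with $\alpha$ and $\beta$
changed by factors depending on $n$. This affects only $N_1$ and $N_2$.

\begin{proof}[Proof of Theorem {\rm\ref{th:main}}]
If $\eps>\eps_0$, let $\theta$ be the left translation with $\theta(x_*)=f(x_*)$.
Then $|A-I|\leqslant2+\eps\leqslant C\eps$, and
$d(f(x),\theta(x))\leqslant(2+\eps)\beta\leqslant C\eps\beta$ by
Lemma~\ref{lem:lip}. Both estimates follow.

Let $\eps\leqslant\eps_0$. By Lemma~\ref{lem:sign}, after composing with $\iota$
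if necessary, we may assume that $\lambda>0$ almost everywhere. Given $x\in U$ and
its curve \eqref{eq:john}, put
$$
B_s=B(\gamma(s),\kappa\alpha s),\quad0<s\leqslant1,\qquad
\Lambda=\frac{2\beta}{\kappa\alpha}\geqslant2 .
$$
Then $x\in\Lambda B_s$, the concentric ball with $\Lambda$ times the radius.
Proposition~\ref{prop:local} supplies on each $B_s$ an affine function
$\ell_s(z)=O_sz+b_s$. The ball $B_1$ does not depend on $x$, and we choose
$\ell_1$ once for all $x$.

\smallskip
\noindent\textsc{(i)} \emph{The exponential estimate.}
Put $u=|A-O_1|$, $\sigma=4C_0\eps$, and $\mu(m)=|\{y\in U:u(y)>m\}|$. By
Proposition~\ref{prop:local}, $u_{B_1}\leqslant\sigma/4$, and the mean of
$|u-u_{B_s}|$ over $B_s$ is at most $\sigma/2$. Hence
\begin{equation}\label{eq:half}
|u-u_{B_s}|<\sigma\quad\text{on at least half of }B_s .
\end{equation}

Let $m\geqslant\sigma$, and let $x$ be a Lebesgue point of $u$ with $u(x)>m$. The
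function $s\mapsto u_{B_s}$ is continuous and is less than $m$ at $s=1$. It tends
to $u(x)$ as $s\to0$, because $B_s$ occupies a fixed proportion of
$B(x,2\beta s)$. So one of the balls $B_s$, call it $B^x$, has $u_{B^x}=m$.

Vitali's lemma selects from the balls $\Lambda B^x$ a disjoint family
$\Lambda B^{x_i}$ such that the balls $5\Lambda B^{x_i}$ cover almost all of
$\{u>m\}$. With $K=2(5\Lambda)^\nu$, property \eqref{eq:half} gives
$$
\mu(m+\sigma)\leqslant\mu(m)\leqslant(5\Lambda)^\nu\sum_i|B^{x_i}|
\leqslant K\,\bigl|\{|u-m|<\sigma\}\bigr|
\leqslant K\bigl(\mu(m-\sigma)-\mu(m+\sigma)\bigr).
$$
Thus $\mu(m+\sigma)\leqslant(1+1/K)^{-1}\mu(m-\sigma)\leqslant2^{-1/K}\mu(m-\sigma)$.
Iterating, we find
$$
\mu(m)\leqslant2\cdot2^{-m/(2\sigma K)}|U|\qquad\text{for all }m\geqslant0 .
$$
The function $w=2^{u/(4\sigma K)}$ therefore satisfies
$|\{w>\tau\}|\leqslant2\tau^{-2}|U|$ for $\tau\geqslant1$, whence
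$\int_Uw\,dx\leqslant3|U|$. Since $\sigma K=C\eps(\beta/\alpha)^{2n+2}$, this is
\eqref{eq:exp} for every isometry $\theta$ with $D_h\theta=O_1$.

\smallskip
\noindent\textsc{(ii)} \emph{The uniform estimate.}
Fix $x\in U$ and put $q=1-\frac1{2\Lambda}\geqslant\frac34$. We have
$d(\gamma(s),\gamma(qs))\leqslant\kappa\alpha s/4$, so the ball
$B(\gamma(qs),\kappa\alpha s/2)$ lies in $B_s\cap B_{qs}$. Its projection is a
Euclidean ball of the same radius, on which the affine function
$\ell_s-\ell_{qs}$ is bounded by $2C_0\eps\alpha s$. The point $z(x)$ is within
$\beta s$ of the center of that ball. Hence
$$
|\ell_s(z(x))-\ell_{qs}(z(x))|\leqslant C\eps\beta s .
$$
Comparing values at $\gamma(s)$, we also get
$|\ell_s(z(x))-F(x)|\leqslant C\beta s$, which tends to $0$ with $s$. Summation
over $s=1,q,q^2,\dots$ yields
$$
|F(x)-\ell_1(z(x))|\leqslant\frac{C\eps\beta}{1-q}\leqslant C\eps\frac{\beta^2}{\alpha}.
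$$
Lemma~\ref{lem:vert} below now provides an isometry $\theta$ with $D_h\theta=O_1$
that satisfies \eqref{eq:sup}.
\end{proof}

\section{Appendix}

\subsection{Recovering the vertical coordinate}

\begin{lemma}\label{lem:vert}
Suppose that every point of $U$ is joined to $x_*$ by a horizontal curve in $U$ of
length at most $\beta$. Let $f=(F,h)\in I(2,U)$ satisfy $|F-Oz-b|\leqslant m$ on
$U$, where $O\in U(n)$ and $b\in\R^{2n}$. Then there is an isometry $\theta$ with
$D_h\theta=O$ and
$$
\sup_{x\in U}d(f(x),\theta(x))\leqslant C\bigl(m+\sqrt{m\beta}\bigr).
$$
\end{lemma}

\begin{proof}
Put $\theta(z,t)=(b,\tau)\cdot(Oz,t)$ and write $\theta=(\Theta,\eta)$, so that
$\Theta=Oz+b$. Then
$$
\theta(x)^{-1}f(x)=(F-\Theta,\chi)(x),\qquad
\chi=h-\eta-2\langle J\Theta,F\rangle .
$$
Choose $\tau$ so that $\chi(x_*)=0$. Along a horizontal curve of unit speed,
Lemma~\ref{lem:lip} gives $\dot h=2\langle JF,\dot F\rangle$ and
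$|\dot F|\leqslant2$. Likewise $\dot\eta=2\langle J\Theta,\dot\Theta\rangle$ and
$|\dot\Theta|=1$. Consequently,
$$
\dot\chi=2\langle J(F-\Theta),\dot F+\dot\Theta\rangle,\qquad
|\dot\chi|\leqslant6m .
$$
Hence $|\chi|\leqslant6m\beta$ on $U$. The lemma follows from
$d(f,\theta)\leqslant C(|F-\Theta|+|\chi|^{1/2})$.
\end{proof}

\end{document}
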